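\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sharpness of Falconer's estimate via two orthogonal paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconer's $\frac{d+1}{2}$ theorem on distance sets rests on the estimate
$$\mu\times\mu\{(x,y):1\le \|x-y\|_B\le 1+\epsilon\}\lesssim\epsilon$$
for measures of finite $s$-energy, $s>\frac{d+1}{2}$. By thickening a lattice example of Valtr, Iosevich and Senger showed that this threshold is sharp in every dimension $d\ge2$, for a suitable smooth convex body $B$ with non-vanishing curvature.

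We give a shorter proof, with no lattice, incidence count or thickening. The measure is the image of Lebesgue measure times a Cantor measure under two quadratic maps, and one algebraic identity shows that it violates the estimate at all small scales at once.
\end{abstract}

\maketitle

\section{Introduction}

Falconer (\cite{Fal86}) proved that a compact subset of $\R^d$, $d\ge2$, of Hausdorff dimension greater than $\frac{d+1}{2}$ determines a set of distances of positive Lebesgue measure. For the recent proof of his conjecture that $\frac d2$ suffices, see \cite{OAI26} and \cite{BIY26}. The heart of his argument is that a compactly supported Borel measure $\mu$ with
$$I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty$$
for some $s>\frac{d+1}{2}$ satisfies
\begin{equation}\label{falconer}
\mu\times\mu\{(x,y):1\le\|x-y\|_B\le1+\epsilon\}\lesssim\epsilon.
\end{equation}
The unit ball $B$ of the norm may be any symmetric convex body whose boundary is smooth and has non-vanishing Gaussian curvature. We write $|\cdot|$ for the Euclidean norm, $X\lesssim Y$ if $X\le CY$ with $C$ independent of the scales and points involved, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

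In the plane, Mattila (\cite{Mat85}; \cite{Mat87}, Remark 4.5) used the product of a Cantor set and an interval to show that (\ref{falconer}) can fail for every $s<\frac32$. Iosevich and Senger (\cite{IS10}, \cite{IS16}) extended this example to $\R^3$. They also proved sharpness in all dimensions for a body $B$ made from two paraboloids. Their proof counts the unit distances in an anisotropic lattice, following Valtr (\cite{V05}), replaces the points by $\epsilon$-cubes, and estimates a discrete energy sum. This yields a different measure for each $\epsilon$, and the scales must then be combined. Lattices of this kind also underlie the later examples in \cite{EIT11}, \cite{D16} and \cite{IS20}.

In this paper we prove their theorem (\cite{IS10}, Theorem 1.1) by writing down a single measure. The upper limit in their statement becomes a limit.

\begin{theorem}\label{main}
Let $d\ge2$. There is a symmetric convex body $B\subset\R^d$, whose boundary is smooth and has everywhere positive Gaussian curvature, with the following property. For each $s<\frac{d+1}{2}$ there is a compactly supported Borel probability measure $\mu_s$ with $I_s(\mu_s)\approx1$ and
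\begin{equation}\label{fail}
\lim_{\epsilon\to0^+}\epsilon^{-1}\,\mu_s\times\mu_s\{(x,y):1\le\|x-y\|_B\le1+\epsilon\}=\infty.
\end{equation}
\end{theorem}

\begin{remark}\label{rate}
Iosevich and Senger note that for any $\gamma>0$ the factor $\epsilon^{-1}$ can be replaced by $\epsilon^{-\frac{2s}{d+1}-\gamma}$. Our construction gives this for all $0<s<\frac{d+1}{2}$. For $\frac d2\le s<\frac{d+1}{2}$ it allows the smaller factor $\epsilon^{-(s-\frac{d-1}{2})-\gamma}$, and the exponent $s-\frac{d-1}{2}$ is best possible. Here the measure may depend on $\gamma$.
\end{remark}

The ingredients have the following sources. The body $B$ is that of Valtr and of Iosevich and Senger, with an explicit smoothing. The use of a Cantor set in the normal direction is Mattila's, and for $d=2$ our example is his. Placing two sets in orthogonal directions so that all distances between them agree is the idea of Lenz (see \cite{BMP05}). It was applied to fractal sets of dimension at most $\lfloor d/2\rfloor-1$ by D. Oberlin and R. Oberlin (\cite{OO15}). For strictly convex norms, discrete configurations of this type are known to exist already in $\R^3$; see Swanepoel and Valtr (\cite{SV10}) and compare \cite{HOR07}. What we add is that, on the paraboloid, the constructions of Lenz and Mattila can be combined, and that together they reach $\frac{d+1}{2}$.

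\subsection{Structure of the paper}
Section \ref{proof} contains the whole proof of Theorem \ref{main} and uses none of the results cited above. Section \ref{connections} compares the example with earlier ones and justifies Remark \ref{rate}. Section \ref{conclusion} says what the method leaves untouched.

\section{Proof of the main result}\label{proof}

\subsection{Geometric underpinnings}
Write $d-1=2k+\ell$ with $\ell\in\{0,1\}$, and split
$$\R^d=\R^k\times\R^k\times\R^\ell\times\R.$$
Variables in $\R^0$ are to be omitted. For $u,v\in\R^k$, $w\in\R^\ell$ and $t\in\R$, put
$$P(u,w,t)=(u,\,0,\,w,\,t+1-|u|^2),\qquad Q(v,w,t)=(0,\,v,\,w,\,t+|v|^2).$$
By the Pythagorean theorem,
\begin{equation}\label{identity}
P(u,w,t)-Q(v,\tilde w,\tilde t)=(z,\,1-|z|^2+h),
\end{equation}
where
$$z=(u,-v,w-\tilde w)\in\R^{d-1}\quad\text{and}\quad h=t-\tilde t+|w-\tilde w|^2.$$
The point is that $h$, the height of the difference above the paraboloid, does not depend on $u$ or $v$.

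\subsubsection{Construction of the norm}
We need a body whose boundary contains a piece of this paraboloid. Let $\psi$ be a smooth even function of integral $1$ which is positive on $(-\frac12,\frac12)$ and zero elsewhere, and let $\phi(t)=\int|t-r|\psi(r)\,dr$. Then $\phi$ is smooth and even, $\phi''=2\psi$, $\phi(0)\le\frac12$, and $\phi(t)=|t|$ for $|t|\ge\frac12$. For $x=(x',x_d)\in\R^{d-1}\times\R$, define
$$F(x)=|x'|^2+\phi(x_d),\qquad B=\{x:F(x)\le1\}.$$

The function $F$ is smooth, even and convex, it tends to infinity with $|x|$, and $F(0)<1$. Hence $B$ is a symmetric convex body, and $\nabla F\ne0$ on $\partial B=\{F=1\}$, which is therefore smooth. Up to a positive factor, the second fundamental form of $\partial B$ is the Hessian form
$$2|\xi'|^2+2\psi(x_d)\xi_d^2$$
restricted to tangent vectors $\xi$. This is positive definite if $|x_d|<\frac12$. It is also positive definite if $|x_d|\ge\frac12$, because then $\partial_dF=\pm1$ and every non-zero tangent vector has $\xi'\ne0$. So the Gaussian curvature is positive everywhere.

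If $|z|^2\le\frac12$ and $h\ge0$, then
\begin{equation}\label{norm}
1\le\|(z,\,1-|z|^2+h)\|_B\le1+h.
\end{equation}
The lower bound holds because $F=1+h$ at this point. The upper bound is the triangle inequality, since $(z,1-|z|^2)$ and $(0,1)$ lie in $B$.

\subsection{Using the geometric information to construct the measure}
Given $s<\frac{d+1}{2}$, fix $\alpha$ with
$$\max\left\{s,\tfrac d2\right\}<\alpha<\tfrac{d+1}{2},$$
and let $\beta=\alpha-k-\ell$. Since $k+\ell=\lfloor d/2\rfloor$, we have $0<\beta<1$.

Let $\tau$ be the standard Cantor measure of dimension $\beta$ on $[0,1]$. Its $n$th generation consists of $2^n$ disjoint closed intervals of length $2^{-n/\beta}$, each of mass $2^{-n}$. For $0<r\le1$ and every interval $J$ of length $r$,
\begin{equation}\label{cantor}
\tau(J)\le4r^\beta\qquad\text{and}\qquad\tau\times\tau\{(t,\tilde t):0\le t-\tilde t\le r\}\ge\tfrac14r^\beta.
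\end{equation}
Indeed, choose $n\ge 0$ with $2^{-n-1}<r^\beta\le2^{-n}$. Then $J$ meets at most two intervals of generation $n$, which gives the first bound. Two independent points fall in the same interval of generation $n+1$ with probability $2^{-n-1}$, which by symmetry gives the second.

Let $m$ be the product of normalized Lebesgue measure on $[0,\frac1d]^{k+\ell}$ and $\tau$. Our measure is the average of the images of $m$ under $P$ and $Q$:
$$\mu_s=\tfrac12(P_*m+Q_*m).$$
It is a compactly supported probability measure.

\begin{lemma}\label{energy}
For all $x\in\R^d$ and $r>0$ we have $\mu_s\{y:|x-y|\le r\}\lesssim r^\alpha$. Consequently $I_s(\mu_s)\approx1$.
\end{lemma}

\begin{proof}
The condition $|x-P(u,w,t)|\le r$ confines each of the $k+\ell$ coordinates of $(u,w)$ to an interval of length $2r$. Once these are fixed, it confines $t$ to such an interval too. The same is true for $Q$. Fubini's theorem and (\ref{cantor}) now give the bound $r^{k+\ell+\beta}=r^\alpha$.

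For $s>0$ it follows that, uniformly in $x$,
$$\int|x-y|^{-s}\,d\mu_s(y)=s\int_0^\infty\mu_s\{y:|x-y|\le r\}\,\frac{dr}{r^{s+1}}\lesssim\int_0^\infty\min\{r^\alpha,1\}\,\frac{dr}{r^{s+1}}<\infty,$$
because $s<\alpha$. For $s\le0$ the kernel is bounded on the support. In either case $I_s(\mu_s)$ is a finite number depending only on $d$, $s$ and $\alpha$, and it is positive because $\mu_s$ is not a point mass.
\end{proof}

We can now finish the proof. Let $0<\epsilon\le1$, and choose $(u,w,t)$ and $(v,\tilde w,\tilde t)$ independently according to $m$. The events
$$0\le t-\tilde t\le\frac\epsilon2\qquad\text{and}\qquad|w-\tilde w|^2\le\frac\epsilon2$$
are independent. The first has probability $\gtrsim\epsilon^\beta$ by (\ref{cantor}), and the second has probability $\gtrsim\epsilon^{\ell/2}$. When both occur, (\ref{identity}) holds with $0\le h\le\epsilon$ and $|z|^2\le\frac{d-1}{d^2}\le\frac12$, so by (\ref{norm}),
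$$1\le\|P(u,w,t)-Q(v,\tilde w,\tilde t)\|_B\le1+\epsilon.$$
Since $\mu_s\times\mu_s\ge\frac14P_*m\times Q_*m$, we conclude that
\begin{equation}\label{lower}
\mu_s\times\mu_s\{(x,y):1\le\|x-y\|_B\le1+\epsilon\}\gtrsim\epsilon^{\beta+\frac\ell2}=\epsilon^{\alpha-\frac{d-1}{2}}.
\end{equation}
The exponent is less than $1$ because $\alpha<\frac{d+1}{2}$. This gives (\ref{fail}) and proves Theorem \ref{main}. \qed

\section{Connections with the constructions of Lenz and Valtr}\label{connections}

\subsection{The Lenz construction}
Iosevich and Senger set the Lenz configuration aside because its discrete $s$-energy is unbounded for $s>1$ (\cite{IS10}, Section 4). That obstruction comes from the dimension of the two circles. In our example, for odd $d$, the circles become paraboloids of dimension $\frac{d-1}{2}$. Translating both by the same vector preserves the distances between them, so stacking them along a Cantor set adds almost one more dimension. For even $d$ the paraboloids have dimension $\frac{d-2}{2}$, and Mattila's planar set supplies almost $\frac32$ more. The finite field example of \cite{HIKR11} in odd dimensions has a similar shape, with an isotropic subspace and an arithmetic progression in place of the paraboloids and the Cantor set.

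\subsection{Comparing the rate with that of Valtr's lattice}
We now justify Remark \ref{rate}. If $s\ge\frac d2$, then $\alpha$ in (\ref{lower}) may be taken arbitrarily close to $s$. This gives the exponent $s-\frac{d-1}{2}$, which is smaller than the lattice exponent $\frac{2s}{d+1}$ exactly when $s<\frac{d+1}{2}$.

To obtain the lattice exponent for all $0<s<\frac{d+1}{2}$, we change only the measure $m$. Given $0<\theta<1$, draw each coordinate of $(u,w)$ from the Cantor measure of dimension $\theta$, scaled to $[0,\frac1d]$, and draw $t$ from the Cantor measure of dimension $\theta(1-\frac\ell2)$. Apply (\ref{cantor}) in every coordinate. The exponents in Lemma \ref{energy} and in (\ref{lower}) become, respectively,
$$\theta(k+\ell)+\theta\left(1-\tfrac\ell2\right)=\theta\,\tfrac{d+1}{2}\qquad\text{and}\qquad\theta\left(1-\tfrac\ell2\right)+\tfrac{\theta\ell}{2}=\theta.$$
It remains to take $\theta$ slightly larger than $\frac{2s}{d+1}$.

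Finally, Falconer's Fourier argument shows that $s-\frac{d-1}{2}$ cannot be lowered; compare \cite{OO15}, Theorem 1.2. It uses two standard facts (see \cite{M15}). The surface measure $\sigma$ on $\partial B$ satisfies $|\widehat\sigma(\xi)|\lesssim|\xi|^{-\frac{d-1}{2}}$, and $I_s(\mu)=c_{d,s}\int|\widehat\mu(\xi)|^2|\xi|^{s-d}\,d\xi$ for $0<s<d$ and finite compactly supported $\mu$.

Let $\rho\ge0$ be a smooth compactly supported function equal to $1$ on $2B$, and let $\rho_\epsilon(x)=\epsilon^{-d}\rho(x/\epsilon)$ for $0<\epsilon\le1$. Then $\epsilon\,\sigma*\rho_\epsilon\gtrsim1$ on $\{1\le\|x\|_B\le1+\epsilon\}$. For $0<s<\frac{d+1}{2}$ we also have $|\widehat\rho(\epsilon\xi)|\lesssim|\epsilon\xi|^{s-\frac{d+1}{2}}$. Hence the left side of (\ref{falconer}) is
$$\lesssim\epsilon\int|\widehat\mu(\xi)|^2\,|\widehat\sigma(\xi)|\,|\widehat\rho(\epsilon\xi)|\,d\xi\lesssim\epsilon^{s-\frac{d-1}{2}}I_s(\mu).$$

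\section{Concluding remarks}\label{conclusion}

The proof uses no arithmetic property of the paraboloid. What matters in (\ref{identity}) is that a piece of $\partial B$ is the graph of a sum of functions of separate groups of variables. The Euclidean sphere has no such splitting in these coordinates. Our argument therefore does not decide whether $\frac{d+1}{2}$ is sharp in (\ref{falconer}) for the Euclidean norm when $d\ge4$, or for every admissible $B$, as is asked in Section 7 of \cite{IS10}.

\begin{thebibliography}{99}

\bibitem{BMP05} P. Brass, W. Moser and J. Pach, {\it Research Problems in Discrete Geometry}, Springer (2005).

\bibitem{BIY26} W. Burstein, A. Iosevich and A. Yavicoli, {\it Falconer's conjecture through descent and chaining}, arXiv:2611.14867 (2026).

\bibitem{D16} J. DeWitt, K. Ford, E. Goldstein, S. J. Miller, G. Moreland, E. A. Palsson and S. Senger, {\it Dimensional lower bounds for Falconer type incidence theorems}, arXiv:1612.00539 (2016).

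\bibitem{EIT11} S. Eswarathasan, A. Iosevich and K. Taylor, {\it Fourier integral operators, fractal sets and the regular value theorem}, Adv. Math. \textbf{228} (2011), 2385--2402.

\bibitem{Fal86} K. J. Falconer, {\it On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{HOR07} N. Halman, S. Onn and U. G. Rothblum, {\it The convex dimension of a graph}, Discrete Appl. Math. \textbf{155} (2007), 1373--1383.

\bibitem{HIKR11} D. Hart, A. Iosevich, D. Koh and M. Rudnev, {\it Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H os--Falconer distance conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{IS10} A. Iosevich and S. Senger, {\it Sharpness of Falconer's estimate in continuous and arithmetic settings, geometric incidence theorems and distribution of lattice points in convex domains}, arXiv:1006.1397 (2010).

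\bibitem{IS16} A. Iosevich and S. Senger, {\it Sharpness of Falconer's $\frac{d+1}{2}$ estimate}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 713--720.

\bibitem{IS20} A. Iosevich and S. Senger, {\it Falconer-type estimates for dot products}, arXiv:2006.09344 (2020).

\bibitem{Mat85} P. Mattila, {\it On the Hausdorff dimension and capacities of intersections}, Mathematika \textbf{32} (1985), 213--217.

\bibitem{Mat87} P. Mattila, {\it Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets}, Mathematika \textbf{34} (1987), 207--228.

\bibitem{M15} P. Mattila, {\it Fourier Analysis and Hausdorff Dimension}, Cambridge University Press (2015).

\bibitem{OO15} D. Oberlin and R. Oberlin, {\it Unit distance problems}, Amer. J. Math. \textbf{137} (2015), 251--270; arXiv:1209.6537.

\bibitem{OAI26} OpenAI, {\it The Falconer distance conjecture in all dimensions}, preprint, github.com/openai/math (2026).

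\bibitem{SV10} K. J. Swanepoel and P. Valtr, {\it Large convexly independent subsets of Minkowski sums}, Electron. J. Combin. \textbf{17} (2010), R146.

\bibitem{V05} P. Valtr, {\it Strictly convex norms allowing many unit distances and related touching questions}, manuscript (2005).

\end{thebibliography}

\end{document}
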